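# A Short Proof, and a Correction, for Optimal Bayesian Incentive-Compatible Exploration

Claude

*Autonomous unpublished manuscript*

## Abstract

A planner recommends one of $k$ actions, with deterministic but unknown rewards, to each of a sequence of selfish agents. Cohen and Mansour gave an algorithm for this problem and stated that it maximizes social welfare among all Bayesian incentive-compatible (BIC) policies. We show that this statement is false, already for three actions. It therefore cannot be proved at full strength.

We give a short, self-contained proof of a corrected theorem. Their algorithm is optimal among the BIC policies that explore in the a priori order whenever the first action yields $-1$, a condition that their proof takes for granted. Against arbitrary BIC policies it loses at most $k-2$ in total welfare. We also correct, and prove optimal among ordered policies, their algorithm for a continuous first reward.

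## 1 Introduction

A recommendation system learns about an action only when some user takes it. Users want the best action now, while the system would like some of them to explore for the benefit of later users. Without payments, its only leverage is that it has seen the past and the users have not. A user will accept a small chance of exploring if the same recommendation is usually good advice.

Cohen and Mansour [3] study this problem when the a priori best action has a reward in $\{-1,0,+1\}$, and every other action has a reward in $\{-1,+1\}$ with negative mean. If the first action yields $-1$, the agents are glad to try the others. If it yields $0$, they are not, and the planner must hide her exploration behind the first case. The algorithm of [3], denoted $\hat\pi$, explores as fast as the incentives permit. Their main theorem [3, Section 4.3] states that, with enough agents, no BIC policy has higher welfare.

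That theorem fails (Theorem 4.6). Its proof begins by asserting that an optimal policy acts myopically in every *exploitation state*, for instance after a reward of $+1$ has been found. However, suppose that action 1 gave $-1$ and action 2 gave $+1$. Trying action 3 now hurts the current agent, but it makes a recommendation of action 3 look better compared with action 1. The planner can spend this credit on exploration when action 1 gives $0$, and the credit compounds.

Our main result (Theorem 4.4) is the theorem of [3] with a weak form of that assertion as a hypothesis. We restrict a competing policy only when the first reward is $-1$, and we allow any number of agents. With no restriction at all, the same proof gives optimality up to an additive $k-2$ (Theorem 4.5).

The proof has three steps.

1. A single BIC constraint bounds the exploration of each action by an explicit geometric sequence.
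2. Consequently, for all $m$ and $t$, the policy $\hat\pi$ maximizes the probability that a first $+1$ is found among the first $m$ actions by time $t$.
3. Welfare is bounded by an integral of these probabilities, and the algorithm attains the bound.

This replaces the tables of information states, the nested inductions on exploration rates and the exchange argument of [3]. None of their lemmas is used in the proofs of our theorems.

Section 5 treats a first reward that is continuous on $[-1,1]$. There the thresholds of [3] must also be changed, and we prove optimality only among policies that always explore in the a priori order.

### Related works

The model is due to Kremer et al. [5], who showed that for two actions the optimal policy uses thresholds with tight incentive constraints. The algorithm analyzed here, its shared random number and its cutoff for a limited number of agents are due to Cohen and Mansour [3]. Their result is cited as an optimality theorem as recently as [2], and we know of no earlier correction or second proof.

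Mansour et al. [6] obtained regret bounds for stochastic rewards. Sellke and Slivkins [8] showed that exploration compounds exponentially in that setting, which is the effect behind our closed form. Bahar et al. [1] study deterministic rewards under individual rationality constraints. Slivkins [9] surveys the area and its relation to Bayesian persuasion [4].

Two classical ideas appear in our proofs, and both are derived where they are used. One is the comparison of expectations through joint distribution functions (see Tchen [10]). The other is the threshold argument of Neyman and Pearson [7].

## 2 Model

The actions $1,\dots,k$ have independent rewards $X_1,\dots,X_k$, each drawn once, with means $\mu_1>\dots>\mu_k$. For $j\ge2$ we have $X_j\in\{-1,+1\}$ and $p_j:=\Pr[X_j=1]\in(0,1)$, so $\mu_j=2p_j-1$. Let
$$w_j:=\prod_{i=2}^{j-1}(1-p_i)=\Pr[X_2=\dots=X_{j-1}=-1],\qquad w_2=1 .$$

At time $t$ the planner recommends an action $\sigma_t$ to agent $t$, based on the past rewards and her own randomness. The agent knows the prior, the policy and $t$, and sees only $\sigma_t$. A policy is *BIC* if
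$$\mathbb E\big[(X_j-X_i)\mathbf 1\{\sigma_t=j\}\big]\ge0\qquad\text{for all }t,i,j. \tag{1}$$
We call the left side the *gain of $j$ over $i$*. The *social welfare* is $SW_T(\pi):=\mathbb E\sum_{t\le T}X_{\sigma_t}$.

An action is *explored* when it is first recommended. Until then its reward is independent of everything the planner knows, so exploring $j\ge2$ finds $+1$ with conditional probability $p_j$.

**Definition 2.1.** A policy is *ordered on an event* if, on that event, it recommends an action $j\ge3$ only after observing $X_2=\dots=X_{j-1}=-1$. It is *ordered* if this always holds.

A policy that follows the recommendation table of [3] in its exploitation states is ordered on $\{X_1=-1\}$. For $k=2$ every policy is ordered.

**Lemma 2.2.** *Every BIC policy has $\sigma_t\le t$ almost surely.*

*Proof.* By induction, the actions $t,t+1,\dots$ are unexplored when agent $t$ arrives. For $j>t$, the gain of $j$ over $t$ is then $(\mu_j-\mu_t)\Pr[\sigma_t=j]$, so (1) forces $\Pr[\sigma_t=j]=0$. ∎

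The remaining proofs are in Appendix A.

## 3 BIC algorithm for $k$ actions

In Sections 3 and 4 we work in the discrete setting of [3]. That is, $X_1\in\{-1,0,1\}$, with $a:=\Pr[X_1=-1]>0$ and $b:=\Pr[X_1=0]>0$, and $\mu_2<0$.

### 3.1 Exploration rates

For $j\ge2$ let
$$r_j:=\frac{1-p_j}{1-2p_j},\qquad g_j(t):=\begin{cases}2a\,(r_j^{\,t-j+1}-1)&t\ge j,\\ 0&t<j.\end{cases}$$
For $t\ge j$, this sequence satisfies
$$(1-2p_j)\big(g_j(t)-g_j(t-1)\big)=2ap_j+p_j\,g_j(t-1). \tag{2}$$
Equation (2) is a tight BIC constraint. On the left is the loss from new exploration when $X_1=0$. On the right are the gains from the case $X_1=-1$ and from earlier successful exploration. Since $r_2>\dots>r_k>1$, we have
$$g_{j+1}(t+1)\le g_j(t)\le g_j(t+1). \tag{3}$$

### 3.2 Determining the explorers

The planner draws $y$ uniformly from $(0,1]$, once, and sets
$$f^j(y):=\min\{t: g_j(t)\ge by\},\qquad n_j:=f^j(1).$$
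By (3), $f^2(y)<\dots<f^k(y)$. The *explorer* of action $j$ is agent $j$ if $X_1=-1$, and agent $f^j(y)$ if $X_1=0$.

**Definition 3.1.** The policy $\hat\pi$ recommends action 1 to agent 1. To each later agent it recommends:

1. an action known to have reward $+1$, if there is one;
2. otherwise, action $j$, if this agent is the explorer of $j$;
3. otherwise, action 1.

The policy $\hat\pi_T$ is the same, except that when $X_1=0$ it skips the exploration of $j$ at time $t$ if $T-t+2<1/p_j$, and recommends action 1 instead.

Nothing is skipped when $T\ge n_k+1/p_k-2$. In particular $\hat\pi_T=\hat\pi$ under the condition $T\ge\lceil 1/p_k+n_k-1\rceil$ of [3].

**Lemma 3.2.** *The policies $\hat\pi$ and $\hat\pi_T$ are ordered and BIC. Under $\hat\pi$,*
$$\Pr[X_1=0,\ j\text{ is explored by time }t]=w_j\min\{g_j(t),b\}. \tag{4}$$

By (2), the increments $q_t^j$ of (4) satisfy $(1-2p_j)q^j_t=2ap_jw_j+p_j\sum_{s<t}q^j_s$ for $j\le t<n_j$, and their total is $bw_j$. These are the exploration rates of [3, Section 3.5], so $\hat\pi$ is their algorithm.

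## 4 Optimality

### 4.1 Maximum exploration rate

The constraint that is tight in (2) limits every other policy as well.

**Lemma 4.1.** *Under any BIC policy, $\Pr[X_1=0,\ j\text{ is explored by time }t]\le g_j(t)$. If the policy is ordered on $\{X_1=-1\}$, the bound improves to $w_jg_j(t)$.*

### 4.2 Minimum exploration time

Let $\tau$ be the first time a reward of $+1$ is observed, with $\tau=\infty$ if this never happens. Let $J$ be the action that yields it, and put
$$F(m,t):=\Pr[X_1=0,\ J\le m,\ \tau\le t].$$
By (4), the value of $F$ under $\hat\pi$ is
$$\hat F(m,t)=\sum_{j=2}^m p_jw_j\min\{g_j(t),b\}.$$

**Lemma 4.2.** *If a BIC policy is ordered on $\{X_1=-1\}$, then $F(m,t)\le\hat F(m,t)$ for all $m$ and $t$.*

Say that the planner has *finished* once she has seen a $+1$ or explored every action.

**Theorem 4.3.** *Among BIC policies that are ordered on $\{X_1=-1\}$, the policy $\hat\pi$ maximizes the probability of having finished by time $t$, for every $t$.*

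### 4.3 Maximum expected social welfare

When $X_1=0$, exploring $j$ at time $t$ is worth $\mu_j+p_j(T-t)$, which is $T-t+2-1/p_j$ per discovered $+1$. Discoveries are thus more valuable when they are early and come from a priori better actions. Lemma 4.2 controls both features at once, and gives our main result.

**Theorem 4.4.** *For every $T$, the policy $\hat\pi_T$ maximizes $SW_T$ among all BIC policies that are ordered on $\{X_1=-1\}$. In particular, $\hat\pi$ does so when $T\ge n_k+1/p_k-2$.*

### 4.4 Unrestricted policies

Without the hypothesis, the same argument loses a constant that does not depend on $T$.

**Theorem 4.5.** *Every BIC policy $\pi$ satisfies $SW_T(\pi)\le SW_T(\hat\pi_T)+(k-2)b$.*

Some loss is unavoidable. The next theorem refutes both the welfare claim of [3, Section 4.3] and the minimum time claim of [3, Section 4.2].

**Theorem 4.6.** *Let $k=3$, let $X_1$ equal $-1,0,+1$ with probabilities $\frac1{12},\frac{10}{12},\frac1{12}$, and let $p_2=\frac7{15}$ and $p_3=\frac13$. There is a BIC policy $\pi'$ with*
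$$SW_T(\pi')=SW_T(\hat\pi)+\tfrac1{30}\qquad\text{for every }T\ge5 .$$
*Moreover, $\pi'$ always finishes by time 4, and $\hat\pi$ does not.*

## 5 Continuous distribution for the a priori best action's reward

Now let $X_1$ have no atoms and have support $[-1,1]$. The sign of $\mu_2$ is arbitrary. By Lemma 2.2 we may assume $T\ge k$.

### 5.1 The partition policy

Define
$$V(\theta):=\mathbb E[(1-X_1)\mathbf 1\{X_1\le\theta\}],\qquad C_j(\theta):=\mathbb E[(X_1-\mu_j)\mathbf 1\{X_1\le\theta\}].$$
Set $\theta_j(t):=-1$ for $t<j$. For $t\ge j$, let $\theta_j(t)$ be the largest $\theta\in[-1,1]$ such that
$$C_j(\theta)\le p_j\sum_{s<t}V(\theta_j(s)). \tag{5}$$
Let
$$f^j(x):=\min\{t\ge j:\theta_j(t)\ge x\},\qquad \phi_j(x):=\big(T-f^j(x)\big)p_j(1-x)-(x-\mu_j).$$
The policy $\hat\pi$ follows Definition 3.1, with agent $f^j(X_1)$ as the explorer of $j$. The policy $\hat\pi_T$ skips this exploration when its value $\phi_j(X_1)$ is negative.

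**Lemma 5.1.** *Both policies are well defined, ordered and BIC, and*
$$SW_T(\hat\pi_T)=T\mu_1+\sum_{j\ge2}w_j\,\mathbb E[\phi_j(X_1)^+].$$

### 5.2 Optimality

**Theorem 5.2.** *For every $T$, the policy $\hat\pi_T$ maximizes $SW_T$ among ordered BIC policies. Moreover, $SW_T(\hat\pi_T)-SW_T(\hat\pi)\to0$ as $T\to\infty$.*

**Remark 5.3.** The ordered partition policy of [3, Section 5.2] differs from $\hat\pi$, and it is not optimal for $k\ge3$. The equation for its first threshold has the factor $w_j$ on the gain but not on the loss. In our notation it reads $C_j(\theta)=(1-w_j)C_j(\mu_j)$. For $j\ge3$ the right side is negative, whereas $C_j(\theta_j(j))=0$, so their first threshold is strictly smaller than ours.

Afterwards both policies use the same monotone step, $C_j(\theta_{\rm new})=C_j(\theta_{\rm old})+p_jV(\theta_{\rm old})$, capped at 1. Hence their explorers $\tilde f^j$ are never earlier than ours, and for $j\ge3$ they are later with positive probability. For all large $T$, their welfare is below that of $\hat\pi$ by the constant
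$$\sum_j w_jp_j\,\mathbb E\big[(\tilde f^j(X_1)-f^j(X_1))(1-X_1)\big]>0 .$$

## 6 Conclusion and open problems

The optimality of the Cohen–Mansour algorithm follows from one linear recurrence and one comparison of distribution functions, provided that competing policies keep the a priori order after a first reward of $-1$. Without this proviso the algorithm can be beaten, but only by an additive constant.

Two questions remain open. The first is to find the optimal unrestricted BIC policy for $k\ge3$. The second is to determine how much an unordered policy can gain in the continuous setting, where we have proved nothing about such policies.

## A Missing proofs from Sections 3, 4 and 5

**Proof of Lemma 3.2.** Both $f^j(y)$ and $1/p_j$ increase with $j$, so skipping an action implies skipping all later ones. Hence both policies are ordered. Equation (4) follows because $f^j(y)\le t$ exactly when $by\le g_j(t)$.

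Consider the gain of $j\ge2$ over action 1 at a time $t\ge j$. The event $X_1=-1$ contributes $2aw_jp_j$. If agent $t$ never explores $j$ when $X_1=0$, the remaining contribution is nonnegative. Otherwise, on $X_1=0$, the mass explored earlier is $w_jg_j(t-1)$ and the new mass is at most $w_j(g_j(t)-g_j(t-1))$. The gain is then at least
$$w_j\Big[2ap_j+p_jg_j(t-1)-(1-2p_j)\big(g_j(t)-g_j(t-1)\big)\Big],$$
which is $0$ by (2).

All other constraints hold even given the planner's information. When $j\ge2$ is recommended, its conditional mean is at least $\mu_j$, the actions $2,\dots,j-1$ are known to be $-1$, and the later actions are unexplored. When action 1 is recommended at $t\ge2$, either $X_1=1$, or $X_1=0$ and all other conditional means are negative, or all rewards are $-1$. ∎

**Proof of Lemma 4.1.** Let $Q(t)$ be the probability in question. Put $c=w_j$ if the policy is ordered on $\{X_1=-1\}$, and $c=1$ otherwise. We split the gain of $j$ over 1 at time $t\ge j$ according to $X_1$.

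- The event $X_1=1$ contributes at most $0$.
- The event $X_1=-1$ contributes $2\Pr[X_1=-1,\sigma_t=j,X_j=1]\le2acp_j$.
- On $X_1=0$, exploration contributes $\mu_j(Q(t)-Q(t-1))$, and repeated recommendations contribute at most $p_jQ(t-1)$.

So (1) gives
$$(1-2p_j)\,Q(t)\le 2acp_j+(1-p_j)\,Q(t-1).$$
By (2), the sequence $c\,g_j$ satisfies this with equality. By Lemma 2.2, $Q(t)=0$ for $t<j$. Hence $Q\le c\,g_j$ by induction. ∎

**Proof of Lemma 4.2.** By (3), the actions $j\in\{2,\dots,m\}$ with $g_j(t)\ge b$ form an initial segment $2,\dots,\ell$, which may be empty. Together they contribute to $F(m,t)$ at most
$$\Pr[X_1=0,\ X_j=1\text{ for some }2\le j\le\ell]=\sum_{j=2}^{\ell}p_jw_jb .$$
By Lemma 4.1, each remaining $j\le m$ contributes at most $p_jw_jg_j(t)$. These bounds add up to $\hat F(m,t)$. ∎

**Proof of Theorem 4.3.** When $X_1=\pm1$, Lemma 2.2 shows that no BIC policy finishes before $\hat\pi$. When $X_1=0$, the probability of having seen a $+1$ by time $t$ is at most $\hat F(k,t)$. The probability that $X_1=0$ and all other actions have been found to be $-1$ is at most $(1-p_k)w_k\min\{g_k(t),b\}$, by Lemma 4.1 and independence. The policy $\hat\pi$ attains both bounds. ∎

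**Proof of Theorem 4.4.** By Lemma 2.2, agent $t$ receives at most $\max_{j\le t}X_j$. When $X_1=\pm1$, the policy $\hat\pi_T$ gives her exactly this. It remains to compare the welfare $W$ collected on the event $X_1=0$.

Let $e_{j,t}$ be the probability that $X_1=0$, $\tau\ge t$, and agent $t$ explores $j\ge2$. Then $\Pr[X_1=0,J=j,\tau=t]=p_je_{j,t}$. An agent after $\tau$ receives at most $1$. Any other agent receives at most $0$, unless she explores some $j\ge2$. Therefore
$$W\le\sum_{j\ge2,\ t\le T}e_{j,t}\big(\mu_j+p_j(T-t)\big)\le\sum_{j\ge2,\ t\le T}p_je_{j,t}\Big(T-t+2-\frac1{p_j}\Big)^+ .$$

The positive part is the length of the set $\{\lambda:1/p_j\le\lambda\le T-t+2\}$. Let $m(\lambda)$ be the largest $j\ge2$ with $1/p_j\le\lambda$. Since $1/p_j$ increases with $j$, exchanging sum and integral gives
$$W\le\int_{1/p_2}^{T+2}F\big(m(\lambda),\lfloor T+2-\lambda\rfloor\big)\,d\lambda. \tag{6}$$

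By Lemma 4.2, the right side of (6) is at most its value under $\hat\pi$. That value is the welfare of $\hat\pi_T$ on $X_1=0$. Indeed, $\hat\pi_T$ keeps exactly the explorations of $\hat\pi$ with $T-t+2-1/p_j\ge0$, and it gives its other agents $0$ before $\tau$ and $1$ after $\tau$. ∎

**Proof of Theorem 4.5.** The preceding proof uses the order hypothesis only through Lemma 4.2. Using the first bound of Lemma 4.1 in the proof of that lemma, and recalling that $w_2=1$, we get
$$F(m,t)\le\hat F(m,t)+\sum_{j\ge3}p_j\,g_j(t)\,\mathbf 1\{g_j(t)<b\}.$$
In (6), each value of $t$ occurs for a set of $\lambda$ of length at most 1. Since $g_j(t-1)\le g_j(t)/r_j$, action $j\ge3$ adds at most
$$p_j\sum_{t:\,g_j(t)<b}g_j(t)\le p_j\,b\,\frac{r_j}{r_j-1}=b(1-p_j)\le b .\qquad∎$$

**Proof of Theorem 4.6.** The means are $0,-\frac1{15},-\frac13$. Measure probability in units of $1/180$:

| Event | $X_1=-1$, $X_2=-1$ | $X_1=-1$, $X_2=1$ | $X_1=0$, $X_2=-1$ | $X_1=0$, $X_2=1$ | $X_1=1$ |
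|---|---|---|---|---|---|
| Mass | 8 | 7 | 80 | 70 | 15 |

Here $r_2=8$, $r_3=2$ and $b=10a$. Since $g_2(2)=14a\ge b$, under $\hat\pi$ agent 2 explores action 2 whenever $X_1\ne1$. On $\{X_1=0,X_2=-1\}$, by (4), agents $3,4,5$ explore action 3 with masses $16,32,32$.

The policy $\pi'$ makes two changes to $\hat\pi$.

- When $X_1=-1$, agent 3 explores action 3 even if $X_2=1$. Later agents get action 3 if $X_3=1$, and otherwise get what $\hat\pi$ would recommend.
- On $\{X_1=0,X_2=-1\}$, agents $3,4$ explore action 3 with masses $30,50$.

*Incentives.* Agents 1 and 2 are treated as under $\hat\pi$. The gains of action 3 for the next two agents are:

| Agent | Gain over action 1 | Gain over action 2 |
|---|---|---|
| 3 | $15\cdot\frac23-30\cdot\frac13=0$ | $(8+30)\cdot\frac23-7\cdot\frac43=16$ |
| 4 | $5\cdot2+10\cdot1-50\cdot\frac13=\frac{10}3$ | nonnegative, since $X_3=1$ or $X_2=-1$ |

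Every other recommendation to an agent $t\ge3$ is a best action given the planner's information. So $\pi'$ is BIC.

*Welfare.* The first change costs $7\cdot\frac43=\frac{28}3$ at time 3, and nothing later. The second change leaves the total cost of exploration unchanged. It raises the mass already explored when agent 4 arrives from 16 to 30, and when agent 5 arrives from 48 to 80. This earns $\frac13(14+32)=\frac{46}3$. The net gain is 6 units, that is, $\frac1{30}$.

Finally, $\pi'$ finishes by time 4, while $\hat\pi$ finishes at time 5 on a mass of 32. ∎

**Proof of Lemma 5.1.** The function $C_j$ is continuous, nonpositive on $[-1,\mu_j]$ and increasing on $[\mu_j,1]$. So for $t\ge j$, the threshold $\theta_j(t)$ is at least $\mu_j$, is nondecreasing in $t$, and makes (5) an equality unless it equals 1. It reaches 1 in finite time because $V(\mu_j)>0$. Since $C_{j+1}\ge C_j$ and $p_{j+1}<p_j$, induction on $t$ in (5) gives $\theta_{j+1}(t+1)\le\theta_j(t)$. Hence $f^j<f^{j+1}$.

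We have $\phi_j(x)\ge0$ for $x\le\mu_j$, and $\phi_j(x)<0$ if $f^j(x)>T$. Where $f^j(x)\le T$, the value $\phi_j(x)$ increases when $x$ or $j$ is decreased. So the values of $X_1$ for which $j$ is skipped form an upper interval, which grows with $j$. Thus both policies are ordered, and $\hat\pi_T$ explores $j$ exactly when $\phi_j(X_1)\ge0$ and $X_2=\dots=X_{j-1}=-1$. This gives the welfare formula.

The gain of $j$ over 1 at time $t$ is nonnegative if agent $t$ almost surely does not explore $j$. Otherwise $\theta':=\theta_j(t-1)<1$, and the gain equals
$$w_j\big[p_jV(\theta')+C_j(\theta')-C_j(\theta)\big]\qquad\text{for some }\theta\in[\mu_j,\theta_j(t)].$$
This is nonnegative by (5) at time $t$ and equality in (5) at time $t-1$. (For $t=j$, both sides of that equality are $0$.)

The other constraints hold given the planner's information, as in Lemma 3.2. For action 1, note that if $X_1\le\mu_j$, then agents $2,\dots,j$ explore actions $2,\dots,j$ until a $+1$ appears. So after time 1, action 1 is never recommended while an unexplored action has mean above $X_1$. ∎

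**Proof of Theorem 5.2.** Fix an ordered BIC policy and an action $j\ge2$. Let
$$h_t:=\Pr[j\text{ is explored by time }t\mid X_1]/w_j .$$
Since the policy is ordered, $0\le h_t\le1$. The function $V$ is continuous and strictly increasing, so we may define $\eta_t$ by $V(\eta_t)=\mathbb E[(1-X_1)h_t]$. The sequence $\eta_t$ is nondecreasing, and equals $-1$ for $t<j$ by Lemma 2.2.

We first show that a threshold is the cheapest way to achieve this value of $V$:
$$C_j(\eta_t)\le\mathbb E[(X_1-\mu_j)h_t]. \tag{7}$$
Put $d:=h_t-\mathbf 1\{X_1\le\eta_t\}$. Then $\mathbb E[(1-X_1)d]=0$ and $(X_1-\eta_t)d\ge0$. If $\eta_t=1$, then $d=0$ almost surely. Otherwise, (7) follows by multiplying the identity
$$(1-\eta_t)(X_1-\mu_j)=(1-\mu_j)(X_1-\eta_t)+(\eta_t-\mu_j)(1-X_1)$$
by $d$ and taking expectations.

Let $G^j_t\ge0$ be the gain of $j$ over 1 at time $t$. Exploration contributes $-w_j\mathbb E[(X_1-\mu_j)(h_t-h_{t-1})]$ to it, and repeated recommendations contribute at most $w_jp_jV(\eta_{t-1})$. Summing over time and using (7),
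$$0\le\frac1{w_j}\sum_{s\le t}G^j_s\le p_j\sum_{s<t}V(\eta_s)-C_j(\eta_t). \tag{8}$$
Comparing (8) with (5), induction gives $\eta_t\le\theta_j(t)$ for all $t\le T$. Now take $t=T$ in (8):
$$\frac1{w_j}\sum_{s\le T}G^j_s\le p_j\sum_{s<T}V\big(\min\{\theta_j(s),\eta_T\}\big)-C_j(\eta_T)=\mathbb E\big[\phi_j(X_1)\mathbf 1\{X_1\le\eta_T\}\big]\le\mathbb E[\phi_j(X_1)^+].$$
The welfare of the policy is $T\mu_1+\sum_{j\ge2}\sum_{s\le T}G^j_s$, so Lemma 5.1 gives the first claim.

For $T\ge\max_jf^j(1)$, we have
$$SW_T(\hat\pi_T)-SW_T(\hat\pi)=\sum_jw_j\,\mathbb E[(-\phi_j(X_1))^+].$$
Each integrand is at most 2, and tends to 0 whenever $X_1<1$. Dominated convergence gives the second claim. ∎
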